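# Twisted arrows for higher categories: infinite dimension, flags, and unstable extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For finite $n$, Kositsyn identified the stabilization of $(\infty,n)$-categories over $E$ with the spectrum-valued functors on a twisted arrow category $\mathrm{Tw}\,E$. We extend this to $(\infty,\infty)$-categories, to flagged higher categories, and to monoidal structures over any operad. We also prove two unstable refinements. The category $\mathrm{Tw}\,E$ already classifies commutative monoids among extensions of $E$, and it classifies all extensions in the Freudenthal range. This gives a formula for the mapping spaces of $\mathrm{Tw}\,E$ and a Hurewicz theorem for $(\infty,n)$-categories with optimal range.

## 1. Introduction

"Category" means $\infty$-category. For $0\le n\le\omega$, let $\mathrm{Seg}_n$ be the category of Segal $\Theta_n$-spaces and $\mathrm{Cat}_n$ the full subcategory of complete ones. For finite $n$ these are the flagged $(\infty,n)$-categories [AF] and the $(\infty,n)$-categories [Re]. The category $\mathrm{Cat}_\omega$ of $(\infty,\infty)$-categories is the limit of the $\mathrm{Cat}_n$ along the core functors.

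### Previous results

Harpaz, Nuiten and Prasma proved an equivalence
$$\mathrm{Stab}(\mathrm{Cat}_{n/E})\simeq\mathrm{Fun}(\mathrm{Tw}\,E,\mathrm{Sp})\tag{K}$$
for $n=1$ and $n=2$ [HNP1, HNP2]. Kositsyn obtained it for all finite $n$ [K, Theorem A], and this is the strongest result of its kind known to me. Without completeness, he describes the stabilization by Segal functors, and over a point by chain complexes. On the unstable side, [HNP3] constructs $k$-invariants for the stages of the Postnikov tower, whose fibres are Eilenberg–MacLane spaces.

### New results

For $\theta\in\Theta_n$, let $P(\theta)$ be the poset of its inert subobjects. Put
$$C(\theta)=\{(x,k)\in P(\theta)\times\mathbb N:\ \dim x\le k\le n\},$$
with the product order. For a presheaf of spaces $X$ on $\Theta_n$, define categories
$$\mathrm{Tw}\,X=\operatorname*{colim}_{\theta\to X}P(\theta),\qquad \mathbb TX=\operatorname*{colim}_{\theta\to X}C(\theta).$$
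Kositsyn shows that his twisted arrow category is given by the first formula [K, §§4, 6].

**Theorem A.** *Let $0\le n\le\omega$.*

1. *For every presheaf $X$ and every presentable stable category $\mathcal A$, the formula $(\Phi G)(\theta\to X)=\lim_{C(\theta)}G$ defines an equivalence from $\mathrm{Fun}(\mathbb TX,\mathcal A)$ to the category of Segal functors $(\Theta_{n/X})^{op}\to\mathcal A$. It is natural in $X$.*
2. *For $E\in\mathrm{Seg}_n$ we have $\mathrm{Stab}(\mathrm{Seg}_{n/E})\simeq\mathrm{Fun}(\mathbb TE,\mathrm{Sp})$. For complete $E$ this restricts to (K), also when $n=\omega$. The suspension spectrum of $f:Z\to E$ is the left Kan extension of the constant functor $\mathbb S$ along $\mathbb Tf$, respectively $\mathrm{Tw}f$.*
3. *Let $\mathcal O$ be a small $\infty$-operad and $E\in\mathrm{Mon}_{\mathcal O}(\mathrm{Cat}_n)$. Then $\mathrm{Tw}\,E$ is $\mathcal O$-monoidal, and*
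$$\mathrm{Stab}(\mathrm{Mon}_{\mathcal O}(\mathrm{Cat}_n)_{/E})\simeq\mathrm{Fun}\big(U((\mathrm{Tw}\,E)^\otimes),\mathrm{Sp}\big),$$
*where $U$ is the explicit localization defined in §5.*

We write $L_f=\mathrm{cofib}((\mathrm{Tw}f)_!\mathbb S\to\mathbb S)$. For a map in $\mathrm{Cat}_n$, this is the relative cotangent complex.

Now let $1\le n<\omega$ and $E\in\mathrm{Seg}_n$. An *extension* of $E$ is a map $Z\to E$ in $\mathrm{Seg}_n$ that is an equivalence on $k$-cells for all $k<n$. Extensions form a full subcategory $\mathrm{Ext}(E)\subset\mathrm{Seg}_{n/E}$. Write $Z_x$ for the fibre over an $n$-cell $x$, and $E_{\le k}$ for the restriction of $E$ to $\Theta_k$.

**Theorem B.**

1. *There is an equivalence $\mathrm{CMon}(\mathrm{Ext}(E))\simeq\mathrm{Fun}(\mathrm{Tw}\,E,\mathrm{CMon}(\mathcal S))$, sending $Z$ to $x\mapsto Z_x$.*
2. *Let $x,y$ be $n$-cells, and let $E[\xi]$ be obtained by freely adjoining an $n$-cell $\xi$ parallel to $x$. Then $\mathrm{Map}_{\mathrm{Tw}\,E}(x,y)$ is the space of $n$-cells of $E[\xi]$ containing $\xi$ exactly once, equipped with an identification of their value at $\xi=x$ with $y$.*

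Spectrum-valued functors detect only the suspension spectra of these mapping spaces. The next theorem requires neither a monoid structure nor a section. Here $D_j$ is the $j$-globe.

**Theorem C.** *Let $r\ge2$.*

1. *The category of extensions of $E$ with $(r-1)$-connected, $(2r-2)$-truncated fibres is equivalent to the category of pairs $(G,\eta)$, where $G:\mathrm{Tw}\,E\to\mathrm{Sp}$ has homotopy in degrees $[n+r+1,\,n+2r-1]$ and*
$$\eta\in\Omega^\infty\mathrm{fib}\Big(\lim_{\mathrm{Tw}\,E}G\to\lim_{\mathrm{Tw}\,E_{\le n-1}}G\Big).$$
2. *Let $f:Z\to E$ be a map in $\mathrm{Cat}_n$. Suppose that*
$$f_j:Z(D_j)\to Z(\partial D_j)\times_{E(\partial D_j)}E(D_j)$$
*is surjective on components for $j<n$, and that $f_n$ has $(r-1)$-connected fibres. Then $L_f$ is $(n+r+1)$-connective. If $K$ is the fibre of $f_n$ over $(b,x)$, then*
$$\pi_jK\cong\pi_{j+n+1}L_f(x)\qquad(r\le j\le 2r-2).$$
*The bound $2r-2$ is optimal for all $n$ and $r$.*

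### Credit

The proofs use no result of [K], but two ideas come from there: reduction to $X=\theta$, and taking limits over the cells of $\theta$. Proposition 3.3 replaces the Dold–Kan and Verdier duality arguments of [K]. The case $X=*$ of A(1) is a stable analogue of the effectivity of $n$-groupoid objects [AF].

Localizations at active maps that generalize twisted arrow categories also occur in [Bu] and [Ri]. Theorem B(2) identifies $\mathrm{Tw}\,E$ as a homotopical version of the category of contexts of Guiraud and Malbos [GM]. The use of product-preserving constructions on fibres in §7 follows the strategy of [HNP3].

## 2. Definitions

We recall the structure of $\Theta_n$; see [Be] and [H, §2].

The category $\Theta_0$ is a point, and $\Theta_\omega=\bigcup_n\Theta_n$. An object of $\Theta_n$ is a strict $n$-category $[m](\theta_1,\dots,\theta_m)$ with *blocks* $\theta_i\in\Theta_{n-1}$. Its objects are $0,\dots,m$, and its hom-object from $a$ to $b\ge a$ is $\theta_{a+1}\times\dots\times\theta_b$. A functor out of it is a sequence of objects together with a map from each block to the corresponding hom-object.

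Put $V\theta=[1](\theta)$ and $D_k=V^k[0]$. Deleting the top cell of $D_k$ gives $\partial D_k$. A $k$-cell of $X$ is a map $x:D_k\to X$, and $1_x$ is its identity $(k+1)$-cell.

A map is *inert* if it is an interval inclusion on objects and its components on blocks are inert. It is *active* if it preserves the first and last objects and its components are active. Every map factors uniquely as an active map followed by an inert monomorphism. This makes $P$ and $C$ covariant functors.

An active map $D_k\to\theta$ exists exactly when $\dim\theta\le k$, and is then unique. Thus $C(\theta)$ is the set of all cells of $\theta$, identities included.

Let $\mathrm{el}(\theta)\subset P(\theta)$ consist of the globes, which we call *generators*. It is the union of the joins $\{i-1,i\}\star\mathrm{el}(\theta_i)$, where $\{i-1,i\}$ is discrete and consecutive joins meet in a point. By induction it is weakly contractible. The poset $\partial_k=\mathrm{el}(D_k)\setminus\{\mathrm{top}\}$ has the homotopy type of $S^{k-1}$.

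A functor is *initial* if restriction along it preserves limits; its opposite is then *cofinal*. Left adjoints and localizations are initial. The inclusion
$$\mathrm{el}(\theta)\to C(\theta),\qquad e\mapsto(e,\dim e),$$
is initial, because its comma category over $(x,k)$ is $\mathrm{el}(x)$.

A functor $F$ on $(\Theta_{n/X})^{op}$ is *Segal* if $F(\theta)\simeq\lim_{\mathrm{el}(\theta)^{op}}F$ for all $\theta\to X$. We often omit the map to $X$ from the notation. The description of $\mathrm{el}(\theta)$ gives
$$F([m](\theta_1,\dots,\theta_m))\simeq F(V\theta_1)\times_{F(1)}\dots\times_{F(m-1)}F(V\theta_m).\tag{2.1}$$
A Segal $\Theta_n$-space $E$ is *complete* if the Segal spaces $E(V^k[\bullet])$, for $k<n$, are complete.

We use the following standard facts [HTT, GHN].

* Every small category $I$ is the colimit of its slices $I_{/i}$.
* The total category of a (co)cartesian fibration preserves colimits in the classifying functor. Inverting the (co)cartesian arrows gives the colimit of that functor.
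* A functor on a poset that vanishes outside a down-set $S$ has the same limit as its restriction to $S$.

**Lemma 2.1.** *We have $\mathrm{Tw}\,X\simeq\Theta_{n/X}[\mathrm{active}^{-1}]$. The category $\mathbb TX$ is the cocartesian fibration classified by $k\mapsto\mathrm{Tw}(X_{\le k})$, for finite $k\le n$. The functor $\mathbb TX\to\mathrm{Tw}\,X$ is the localization at the arrows $x\to1_x$.*

*Proof.* The constructions in the first two assertions preserve colimits in $X$, so we compare them naturally on representables. Taking the inert image gives a functor
$$\Theta_{k/\theta}\to\{x\in P(\theta):\dim x\le k\}.$$
It is left adjoint to the inclusion, it inverts active maps, and its units are active. Hence it is the localization at the active maps. This proves the first two assertions. The first gives $\mathrm{Tw}\,X=\operatorname{colim}_k\mathrm{Tw}(X_{\le k})$, and the third follows. ∎

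To define $\Phi$, consider the cartesian fibration over $(\Theta_{n/X})^{op}$ classified by $C$. Pull $G$ back to its total category, and take the right Kan extension to the base. This extension is computed fibrewise and commutes with base change. So $\Phi$ is natural in $X$, and
$$\Phi G(\theta)=\lim_{C(\theta)}G=\lim_{\mathrm{el}(\theta)}G.$$
A down-set $S\subset\mathrm{el}(\theta)$ is the colimit of its slices $\mathrm{el}(e)$. Therefore
$$\lim_{S^{op}}\Phi G\simeq\lim_SG.\tag{2.2}$$
In particular, $\Phi G$ is Segal. Also, $\Phi$ preserves constant functors.

For a $k$-cell $z$, put
$$N_zF=\mathrm{fib}\Big(F(z)\to\lim_{\partial_k^{op}}F\Big).$$
A functor on $\mathrm{el}(D_k)$ supported at the top with value $A$ has limit $\mathrm{fib}(A\to A^{S^{k-1}})=\Omega^kA$. So (2.2) gives
$$N_z\Phi G\simeq\Omega^kG(z).\tag{2.3}$$

## 3. The colimit of a Segal functor

In this section $\mathcal A$ is presentable and stable.

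**Lemma 3.1.** *Let $L$ be a poset with least element $\bot$ and greatest element $\top$. For a Segal functor $H:(\Delta_{/L})^{op}\to\mathcal A$,*
$$\operatorname{colim}H\simeq\Sigma\,\mathrm{fib}\big(H(\bot\top)\to H(\bot)\oplus H(\top)\big).$$

*Proof.* Objects of $\Delta_{/L}$ are nonempty weakly increasing sequences $s$. The Segal condition gives
$$H(\bot s\top)\simeq H(\bot s)\times_{H(s)}H(s\top),$$
naturally in $s$. By stability, $H(s)$ is the pushout of $H(\bot s)\leftarrow H(\bot s\top)\to H(s\top)$. Deleting $s$ maps this span to
$$H(\bot)\leftarrow H(\bot\top)\to H(\top).$$
It suffices to show that this map of spans becomes an equivalence after taking the colimit over $s$.

Let $I$ be the category of sequences beginning with $\bot$, with maps preserving the first position. The functor $s\mapsto\bot s$ is left adjoint to the forgetful functor $I\to\Delta_{/L}$, so its opposite is cofinal. The sequence $(\bot)$ is initial in $I$. Hence $\operatorname{colim}_sM(\bot s)\simeq M(\bot)$ for every functor $M$ on $I^{op}$.

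Apply this to $M(u)=H(u)$ and to $M(u)=H(u\top)$. The remaining term is symmetric. ∎

Let $k$ be finite, and let $Y$ be a finite, possibly empty, product of objects of $\Theta_k$. For $k\ge1$, its objects form a poset $L$ with least and greatest elements. For $a\le b\le c$, the hom-object $Y(a,b)$ is a finite product of objects of $\Theta_{k-1}$, and composition is an isomorphism
$$Y(a,b)\times Y(b,c)\cong Y(a,c).\tag{3.1}$$

Consider the functor $\Delta\times\Theta_{k-1}\to\Theta_k$ sending $([m],\zeta)$ to $[m](\zeta,\dots,\zeta)$. Put
$$W_Y=(\Delta\times\Theta_{k-1})\times_{\Theta_k}\Theta_{k/Y}.$$
The projection $W_Y\to\Delta_{/L}$ is a cartesian fibration. Its fibre over $s=(a_0,\dots,a_m)$ is $\Theta_{k-1/Y_s}$, where $Y_s=\prod_iY(a_{i-1},a_i)$.

**Lemma 3.2** (cf. [CM]). *The category $\Theta_{k/Y}$ is weakly contractible. For $k\ge1$, the functor $W_Y\to\Theta_{k/Y}$ is initial.*

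*Proof.* The case $k=0$ is trivial. By induction, the fibres of $W_Y\to\Delta_{/L}$ are weakly contractible. So is the base, hence so is $W_Y$.

The comma category of $W_Y\to\Theta_{k/Y}$ over $\theta\to Y$ is $W_\theta$, which is weakly contractible by the same argument. Thus the functor is initial, and in particular a weak homotopy equivalence. ∎

It follows that a projection $Y\times Y'\to Y$ of such products induces an initial functor on categories of elements, since the comma categories are $\Theta_{k/\theta\times Y'}$.

**Proposition 3.3.** *Let $t:D_k\to Y$ be the cell that is active in every coordinate. For every Segal functor $F:(\Theta_{k/Y})^{op}\to\mathcal A$,*
$$\operatorname{colim}F\simeq\Sigma^kN_tF.$$

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Restrict $F$ to $W_Y^{op}$ and left Kan extend to $(\Delta_{/L})^{op}$. The result is
$$H(s)=\operatorname*{colim}_{(\zeta\to Y_s)\in(\Theta_{k-1/Y_s})^{op}}F([m](\zeta,\dots,\zeta)).$$
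By Lemma 3.2, $\operatorname{colim}F\simeq\operatorname{colim}H$, and $H(a)\simeq F(a)$ for $a\in L$.

Insert (2.1) into this formula, and commute the colimit with the finite limit. The $i$-th factor depends only on the composite $\zeta\to Y_s\to Y(a_{i-1},a_i)$. By the remark on projections, its colimit is $H(a_{i-1}a_i)$. Thus $H$ is Segal.

For $\zeta\to Y(\bot,\top)$, put
$$F'(\zeta)=\mathrm{fib}\big(F(V\zeta)\to F(\bot)\oplus F(\top)\big).$$
Lemmas 3.1 and 3.2 give $\operatorname{colim}F\simeq\Sigma\operatorname{colim}F'$.

Let $S\subset\mathrm{el}(\zeta)$ be a down-set. On $(\{0,1\}\star S)^{op}$, compare $F$ with the right Kan extension of its restriction to $\{0,1\}$. The fibre is $F'$ on $S^{op}$ and zero on $\{0,1\}$. This gives a fibre sequence, natural in $S$:
$$\lim_{S^{op}}F'\to\lim_{(\{0,1\}\star S)^{op}}F\to F(\bot)\oplus F(\top).$$

Taking $S=\mathrm{el}(\zeta)$ shows that $F'$ is Segal. Let $t':D_{k-1}\to Y(\bot,\top)$ be the cell corresponding to $t$. Comparing $S=\mathrm{el}(D_{k-1})$ with $S=\partial_{k-1}$ shows that $N_{t'}F'\simeq N_tF$. The induction hypothesis now applies to $F'$. ∎

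## 4. The stable equivalence

### Proof of Theorem A(1)

Both sides are the limits of their values on the representables $\tau\to X$, and $\Phi$ is natural. So assume $X=\tau$. Then $\mathbb TX=C(\tau)$.

As a functor to $\mathrm{Fun}((\Theta_{n/\tau})^{op},\mathcal A)$, the functor $\Phi$ preserves limits and colimits, since it is given by finite limits. Let $\Psi$ be its left adjoint.

Fix $z=(x,k)\in C(\tau)$. Let $B_z=\Theta_{k/x}$, a full subcategory of $\Theta_{n/\tau}$. Evaluation at $z$ has a right adjoint $I_z$, where $I_zA$ has value $A$ at $w\le z$ and $0$ elsewhere. The map $\mathrm{const}_A\to I_zA$ induces a map $\mathrm{const}_A\to\Phi I_zA$ that is an equivalence on $B_z$.

**Claim.** *$\Phi I_zA$ is right Kan extended from $B_z^{op}$.*

Given $\sigma:\theta\to\tau$, let $B$ be the category of maps $\zeta\to\theta$ whose composite with $\sigma$ lies in $B_z$. Put
$$S'=\{y\in P(\theta):\dim y\le k,\ \sigma(y)\le x\},\qquad S=S'\cap\mathrm{el}(\theta).$$
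The subcategory $S'\subset B$ is reflective, by the active–inert factorization. The inclusion $S\subset S'$ is initial, with comma categories $\mathrm{el}(y)$. So $S\to B$ is a weak homotopy equivalence. Now consider
$$\Phi I_zA(\sigma)\to\lim_{B^{op}}\Phi I_zA\to\lim_{S^{op}}\Phi I_zA.$$
The second map is an equivalence because the diagram is constant. By (2.2), the composite is the restriction $\lim_{\mathrm{el}(\theta)}I_zA\to\lim_SI_zA$. This is an equivalence because the functor vanishes outside the down-set $S$. The claim follows.

By adjunction,
$$\mathrm{Map}(\Psi F(z),A)\simeq\mathrm{Map}(F,\Phi I_zA)\simeq\mathrm{Map}\Big(\operatorname*{colim}_{B_z^{op}}F,\,A\Big).$$
For Segal $F$, Proposition 3.3 therefore gives
$$\Psi F(z)\simeq\operatorname*{colim}_{B_z^{op}}F\simeq\Sigma^kN_zF.\tag{4.1}$$

We now show that the counit $\Psi\Phi G(z)\to G(z)$ is invertible. Both sides are exact in $G$. By (2.3) and (4.1), both vanish if $G(z)=0$. Hence both invert the maps
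$$G\to I_zG(z)\leftarrow\mathrm{const}_{G(z)},$$
and we may assume $G=\mathrm{const}_A$. The counit is then the canonical map $\operatorname{colim}_{B_z^{op}}A\to A$. It is invertible because $B_z$ has a terminal object. Thus $\Phi$ is fully faithful.

Finally, suppose $F$ is Segal and $\Psi F=0$. By (4.1), every $N_zF$ vanishes. By induction on dimension, $F$ vanishes on all cells, so $F=0$. Thus the exact functor $\Psi$ is conservative on Segal functors, and $\Phi$ is an equivalence onto them. ∎

### Proof of Theorem A(2)

Taking fibres identifies $\mathrm{Seg}_{n/E}$ with the Segal functors $(\Theta_{n/E})^{op}\to\mathcal S$. Limits of these are pointwise. So their spectrum objects are the Segal functors to $\mathrm{Sp}$, and A(1) gives the first equivalence.

Let $E$ be complete and $F=\Phi G$. Then $F$ belongs to $\mathrm{Stab}(\mathrm{Cat}_{n/E})$ exactly when the total spaces of all $\Omega^\infty\Sigma^iF$ are complete.

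A Segal space over a complete Segal space is complete exactly when its fibres over objects are complete. So we must test the Segal spaces $\Omega^\infty\Sigma^iH$, where
$$H_m=F(V^k[m]\to D_k\xrightarrow{x}E),\qquad k<n.$$
For $j=0,1$ consider the diagram
$$\begin{array}{ccccc}H_1&\xrightarrow{s_0}&H_2&\xrightarrow{d_j}&H_1\\ \downarrow{\scriptstyle d_1}&&\downarrow{\scriptstyle d_2}&&\downarrow{\scriptstyle d_1}\\ H_0&\xrightarrow{s_0}&H_1&\xrightarrow{d_j}&H_0.\end{array}$$
The horizontal composites are identities. For $j=0$, the right square is cartesian by the Segal condition, so the left square is cartesian. By stability, the right square for $j=1$ is cartesian too.

Thus every arrow of $\Omega^\infty\Sigma^iH$ has a left inverse, so every arrow is invertible. Completeness for all $i$ therefore means that $H_0\to H_1$ is an equivalence. Equivalently, the source map $F(1_x)\to F(x)$ is an equivalence.

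The fibre of the source map is the limit of a functor on $\mathrm{el}(D_{k+1})$ supported on the target $k$-cell and the top cell, with values $G(x)\to G(1_x)$. Map it to the functor with value $G(1_x)$ on both cells. The latter has limit zero, since $\mathrm{el}(D_k)$ and $\mathrm{el}(D_{k+1})$ are weakly contractible. As in (2.3), we get
$$\mathrm{fib}(F(1_x)\to F(x))\simeq\Omega^k\mathrm{fib}(G(x)\to G(1_x)).$$
So completeness says that $G$ inverts all arrows $x\to1_x$. By Lemma 2.1, this says that $G$ factors through $\mathrm{Tw}\,E$.

Finally,
$$\mathrm{Map}_E(Z,\Omega^\infty\Phi G)\simeq\Omega^\infty\lim_{\theta\to Z}\lim_{C(\theta)}G\simeq\Omega^\infty\lim_{\mathbb TZ}G.\tag{4.2}$$
If $G$ factors through $\mathrm{Tw}\,E$, the last limit can be taken over $\mathrm{Tw}\,Z$. This identifies the suspension spectra. ∎

## 5. Before stabilization

Let $B\to\mathrm{Fin}_*$ be a functor, with a class of *inert* arrows in $B$ lying over inert maps. For a symmetric monoidal category $\mathcal V$, let $\mathrm{Alg}_B(\mathcal V)$ consist of the functors $B\to\mathcal V^\otimes$ over $\mathrm{Fin}_*$ that preserve inert arrows.

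Let $B^\bullet$ be the category of pairs $(b,i)$, where $i$ is a non-base element of the pointed set under $b$, with arrows preserving the chosen elements. Define
$$U(B)=B^\bullet[\mathrm{inert}^{-1}].$$
Suppose $\mathcal A$ has finite coproducts. By the construction of $\mathcal A^\sqcup$ [HA, §2.4.3], functors $B\to\mathcal A^\sqcup$ over $\mathrm{Fin}_*$ are functors $B^\bullet\to\mathcal A$, and preserving inert arrows corresponds to inverting them. Hence
$$\mathrm{Alg}_B(\mathcal A^\sqcup)\simeq\mathrm{Fun}(U(B),\mathcal A).\tag{5.1}$$

Let $n$ be finite. Maps $\theta\to D_n$ that hit the top cell correspond bijectively to the $n$-dimensional generators $c$ of $\theta$. The map $\rho_c$ corresponding to $c$ sends $y\in P(\theta)$ to the top cell exactly when $c\le y$. Both statements follow by induction, since such a map is a choice of block $\theta_i$ and a map $\theta_i\to D_{n-1}$ hitting the top cell.

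Thus the quotient presheaf $D_n/\partial D_n$ is a functor $\Theta_n^{op}\to\mathrm{Fin}_*$ that lists the $n$-dimensional generators [Be]. We take $B=(\Theta_{n/X})^{op}$, and write $\mathrm{Alg}_X$ for $\mathrm{Alg}_B$ and $Q(X)=(B^\bullet)^{op}$.

An object of $Q(X)$ is a pair $(\sigma:\theta\to X,\ c)$. A morphism $(\sigma,c)\to(\sigma',c')$ is a map $f$ over $X$ with $c'\le f(c)$, or equivalently $\rho_{c'}f=\rho_c$. So $Q(X)$ is a full subcategory of $\Theta_{n/X\times D_n}$.

For a finite product $Y=\prod\tau_\alpha$ of objects of $\Theta_n$, put $P(Y)=\prod P(\tau_\alpha)$. Define
$$\pi:Q(Y)\to P(Y)^{op},\qquad\pi(\sigma,c)=\sigma(c).$$

The next lemma isolates a cell by splitting a block in three, as in [K, §§2, 4].

**Lemma 5.1.** *Suppose $x\le\pi(q)$. There is a map $q\to q^x$ with $\pi(q^x)=x$ and the following property: whenever $q\to q'$ is a map with $\pi(q')=x$, there exists a map $q^x\to q'$.*

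*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $q=(\sigma:[m](\theta_1,\dots,\theta_m)\to Y,\ c)$, where $\sigma$ has vertices $a_0,\dots,a_m$ and $c$ is given by a generator $c_0$ of $\theta_i$. Write $x$ as a cell $x_0$ of $Y(a,b)$.

The inequality $x\le\sigma(c)$ gives $a_{i-1}\le a\le b\le a_i$. By (3.1), the map on the $i$-th block has components
$$(\sigma^-,\sigma^0,\sigma^+):\theta_i\to Y(a_{i-1},a)\times Y(a,b)\times Y(b,a_i),$$
and $x_0\le\sigma^0(c_0)$. Induction, applied to $(\sigma^0,c_0)$ and $x_0$, gives a map $u:(\theta_i,c_0)\to(\zeta,c_1)$ over $Y(a,b)$.

To form $q^x$, replace the block $\theta_i$ by the three blocks $\theta_i,\zeta,\theta_i$. Send the two new vertices to $a,b$, use $\sigma^\pm$ on the outer blocks, and mark $c_1$. The map $q\to q^x$ is $(\mathrm{id},u,\mathrm{id})$ on the $i$-th block.

Now let $f:q\to q'=(\theta'\to Y,c')$ with $\pi(q')=x$, and let $c'$ lie in block $j$. Then $f(i-1)\le j-1<j\le f(i)$, and the vertices $j-1,j$ lie over $a,b$. On $\theta_i$, the map $f$ has components
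$$(f^-,f^0,f^+):\theta_i\to\theta'(f(i-1),j-1)\times\theta'_j\times\theta'(j,f(i)),$$
lying over $(\sigma^-,\sigma^0,\sigma^+)$. Induction applied to $f^0$ gives a marked map $\zeta\to\theta'_j$ over $Y(a,b)$. Together with $f^\pm$, and with $f$ on the other blocks, it defines $q^x\to q'$. ∎

**Proposition 5.2.** *The functor $\pi$ is the localization at the inert maps.*

*Proof.* Every map from $\theta$ to a finite product of objects of $\Theta_n$ factors as a surjection on cells $d:\theta\to\bar\theta$ in $\Theta_n$, followed by an injection. To construct it, collapse the blocks whose endpoints have equal images, and factor the other blocks inductively. Injectivity follows from (3.1). By construction, $d$ sends generators to generators, possibly of lower dimension.

Apply this to $Y\times D_n$. The injective objects form a reflective subcategory $R\subset Q(Y)$, which is a poset. A unit $d:(\theta,c)\to(\bar\theta,\bar c)$ satisfies $\bar c\le d(c)$, so $\bar c=d(c)$. Its composite with the inert map $c:D_n\to\theta$ is therefore inert. Hence any functor that inverts inert maps inverts the units, and is determined by its restriction to $R$. This applies in particular to $\pi$.

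The fibre $R_x$ of $\pi$ has the initial object $(x:D_n\to Y,\ \mathrm{top})$, whose maps to the other objects of $R_x$ are inert. So a functor that inverts inert maps inverts all maps in every $R_x$.

It remains to show that $R\to P(Y)^{op}$ is the localization at the maps in its fibres. Its comma category over $x$ is $\{q\in R:\pi(q)\ge x\}$. For such a $q$, the reflection of $q^x$ is the least element of $R_x$ above $q$, by Lemma 5.1. So $R_x$ is cofinal in the comma category.

Let $H$ be a functor on $R$ inverting the maps in the fibres. Its left Kan extension along $\pi$ then exists, and has value $\operatorname{colim}_{R_x}H\simeq H(q)$ at $x$, for any $q\in R_x$. Thus the unit $H\to\pi^*\pi_!H$ is invertible. Since $\pi$ is surjective, $\pi^*$ is conservative, so the counit is invertible as well. ∎

**Corollary 5.3.** *For finite $n$, there is a natural equivalence $U((\Theta_{n/X})^{op})\simeq\mathrm{Tw}\,X$. For all $n\le\omega$, the functor $\mathrm{Tw}$ preserves finite products.*

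*Proof.* The category $Q(X)$ is the category of elements of the restriction of $X$ to $Q(*)$. So both sides of the first equivalence preserve colimits in $X$. They agree naturally on representables by Proposition 5.2.

The same proposition shows that $\mathrm{Tw}$ preserves finite products of representables. Products of presheaves and of categories preserve colimits in each variable, which gives the second assertion for finite $n$. For $n=\omega$, use the filtered colimit $\mathrm{Tw}\,X=\operatorname{colim}_k\mathrm{Tw}(X_{\le k})$. ∎

Together with (5.1), this gives a universal property. For finite $n$ and any $\mathcal A$ with finite coproducts,
$$\mathrm{Alg}_X(\mathcal A^\sqcup)\simeq\mathrm{Fun}(\mathrm{Tw}\,X,\mathcal A),\tag{5.2}$$
compatibly with evaluation at $n$-cells.

### Proof of Theorem B(1)

Call a functor on $(\Theta_{n/E})^{op}$ *reduced* if $F(\theta)\simeq\prod_cF(c)$, where $c$ runs over the $n$-dimensional generators. Taking fibres identifies $\mathrm{Ext}(E)$ with the reduced functors to $\mathcal S$.

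The category $(\Theta_{n/E})^{op}$, with the $n$-cells as elementary objects, is a cartesian pattern in the sense of [CH]. Indeed, its functor to $\mathrm{Fin}_*$ preserves inert maps, active maps and elementary objects, and the inert maps from $\theta$ to elementary objects are indexed by the generators $c$. By [CH, §5], monoids over a cartesian pattern are the same as algebras in the cartesian monoidal structure. So the reduced functors to $\mathcal A$ form the category $\mathrm{Alg}_E(\mathcal A^\times)$.

Commutative monoids in $\mathrm{Ext}(E)$ are reduced functors to $\mathcal A=\mathrm{CMon}(\mathcal S)$. This category is semiadditive, so $\mathcal A^\times\simeq\mathcal A^\sqcup$. Now apply (5.2). ∎

### Proof of Theorem A(3)

Regard $E$ as a functor $\mathcal O^\otimes\to\mathrm{Cat}_n$. By Corollary 5.3, $\mathrm{Tw}\circ E$ classifies an $\mathcal O$-monoidal category $\mathcal P^\otimes=(\mathrm{Tw}\,E)^\otimes$.

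Spectrum objects in $\mathrm{Fun}(\mathcal O^\otimes,\mathrm{Cat}_n)_{/E}$ are sections of the cartesian fibration with fibres $\mathrm{Stab}(\mathrm{Cat}_{n/E(o)})$. By A(2) and naturality, this fibration is classified by $o\mapsto\mathrm{Fun}(\mathrm{Tw}\,E(o),\mathrm{Sp})$. Its sections are the functors $G:\mathcal P^\otimes\to\mathrm{Sp}$ [GHN, §7].

A diagram $Z\to E$ is an $\mathcal O$-monoid exactly when each $Z(o_1,\dots,o_m)$ is the product, over $E(o_1,\dots,o_m)$, of the pullbacks of the $Z(o_i)$. For spectrum objects, this condition becomes $G(p_1,\dots,p_m)\simeq\prod_iG(p_i)$. The stabilization is therefore
$$\mathrm{Mon}_{\mathcal P}(\mathrm{Sp})\simeq\mathrm{Alg}_{\mathcal P}(\mathrm{Sp}^\times)\simeq\mathrm{Alg}_{\mathcal P}(\mathrm{Sp}^\sqcup).$$
Now apply (5.1). ∎

## 6. Mapping spaces

From now on $1\le n<\omega$. We use two known results.

**(Free)** The free Segal $\Theta_n$-space on a globular set is the nerve of the free strict $n$-category on it. This follows from the monad formula in [H, §3].

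**(Completion)** A map $f$ from a Segal $\Theta_n$-space to a complete one is a completion exactly when it is a Dwyer–Kan equivalence. In the notation of Theorem C(2), this means that $f_j$ is surjective on components for $j<n$ and $f_n$ is an equivalence [AF, T].

Let $\iota:\Theta_{n-1}\to\Theta_n$ be the inclusion. Each $\theta$ is free on a globular set $\Gamma\theta$, and $\iota^*\theta$ is free on its truncation $(\Gamma\theta)_{<n}$. For Segal $Z$, (Free) identifies $\iota_*Z(\theta)$ with the space of globular maps $(\Gamma\theta)_{<n}\to Z$. Truncation preserves colimits of globular spaces, so $\iota_*Z$ is Segal. Hence $\iota^*:\mathrm{Seg}_n\to\mathrm{Seg}_{n-1}$ has the right adjoint $\iota_*$, and preserves pushouts.

For an $n$-cell $x$, form the pushout $E[\xi]=E\sqcup_{\partial D_n}D_n$ in $\mathrm{Seg}_n$ along the boundary of $x$. By the previous paragraph, the map $E[\xi]\to E$ sending $\xi$ to $x$ is an extension.

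Let $B^n\mathbb N$ have one cell in each dimension below $n$, and $n$-cells $\mathbb N$, composed by addition. There is a map
$$E[\xi]\to E\times B^n\mathbb N$$
that is $(\mathrm{id},0)$ on $E$ and sends $\xi$ to $(x,1)$. The precise statement of B(2) is
$$\mathrm{Map}_{\mathrm{Tw}\,E}(x,y)\simeq\mathrm{fib}_{(y,1)}\big(E[\xi](D_n)\to E(D_n)\times\mathbb N\big).\tag{6.1}$$

### Proof of Theorem B(2)

Give the category $\mathcal S_{/\mathbb N}$ of graded spaces its convolution product. By the construction of slice monoidal categories [HA, §2.2.2],
$$\mathrm{Ext}(E)_{/E\times B^n\mathbb N}\simeq\mathrm{Alg}_E(\mathcal S_{/\mathbb N}).$$
Write $Z^{(d)}$ for the part of degree $d$. In this category, the universal property of the pushout gives
$$\mathrm{Map}(E[\xi],Z)\simeq\mathrm{Map}_E(E,Z^{(0)})\times Z_x^{(1)}.\tag{6.2}$$

A symmetric monoidal left adjoint has a lax monoidal right adjoint, and they induce an adjunction on $\mathrm{Alg}_E$ [HA, §7.3.2]. We apply this twice.

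First, the degree-zero functor $\mathcal S_{/\mathbb N}\to\mathcal S^\times$ is symmetric monoidal, with right adjoint $K\mapsto(K,*,*,\dots)$. By (6.2) and Yoneda, $E[\xi]^{(0)}\simeq E$. So $E[\xi]$ is an algebra in the full monoidal subcategory $\mathcal V$ of graded spaces that are contractible in degree zero.

Second, the unit of $\mathcal V$ is initial. Hence the degree-one functor is canonically lax monoidal as a functor $\mathcal V\to\mathcal S^\sqcup$ [HA, 2.4.3.9]. It is strong monoidal, because
$$(M\otimes M')^{(1)}\simeq M^{(1)}\sqcup M'^{(1)}$$
and the unit is empty in degree one. Its right adjoint is $K\mapsto(*,K,*,\dots)$.

By (5.2), $E[\xi]^{(1)}$ is a functor $\mathrm{Tw}\,E\to\mathcal S$. By (6.2), $\mathrm{Map}(E[\xi]^{(1)},G)\simeq G(x)$ for every such functor $G$. Thus $E[\xi]^{(1)}$ is corepresented by $x$, with universal element $\xi$. This proves (6.1), naturally in $E$. ∎

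**Corollary 6.1.** *If $u:E'\to E$ is a completion, then $\mathrm{Tw}\,u$ is an equivalence.*

*Proof.* By (Completion), every $n$-cell of $E$ lifts to $E'$, one dimension at a time. So $\mathrm{Tw}\,u$ is essentially surjective.

Both $u$ and its pushout $E'[\xi]\to E[\xi]$ become equivalences after completion. By (Completion), both induce equivalences on spaces of $n$-cells with a given boundary. The fibre in (6.1) can be computed among the cells with the same boundary as $y$. Hence $\mathrm{Tw}\,u$ is fully faithful. ∎

## 7. The Freudenthal range

For a map of spectra $\eta:\mathbb S\to M$, let $\nu(M,\eta)$ be the space of nullhomotopies of $\eta$. The functor $\nu:\mathrm{Sp}_{\mathbb S/}\to\mathcal S$ has the left adjoint $K\mapsto\mathrm{cofib}(\Sigma^\infty_+K\to\mathbb S)$. In particular, it preserves products.

**Lemma 7.1.** *The functor $\nu$ is an equivalence from the pairs with $\pi_*M$ in degrees $[r+1,2r-1]$ to the $(r-1)$-connected, $(2r-2)$-truncated spaces.*

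*Proof.* For such a pair $\eta$ is null, so $\nu(M,\eta)\simeq\Omega^{\infty+1}M$. Thus $\nu$ lands in the stated subcategory and is conservative on these pairs. The restricted functor has a left adjoint, obtained by applying $\tau_{\le2r-1}$ to the cofibre above. After choosing a base point of $K$, its unit is $K\to\Omega^\infty\tau_{\le2r-2}\Sigma^\infty K$. This is an equivalence by the Freudenthal suspension theorem. ∎

### Proof of Theorem C(1)

Both categories in Lemma 7.1 are closed under finite products. So the extensions in question correspond to reduced functors $F:(\Theta_{n/E})^{op}\to\mathrm{Sp}$ with homotopy in degrees $[r+1,2r-1]$, equipped with a map from the constant functor $\mathbb S$.

By A(1) and (2.3), reduced functors to $\mathrm{Sp}$ correspond to functors on $\mathbb TE$ that vanish below level $n$. By Lemma 2.1, these are the extensions by zero $G^0$ of functors $G$ on the top fibre $\mathrm{Tw}\,E$. For an $n$-cell $x$ we have $F(x)\simeq\Omega^nG(x)$, which gives the stated degrees.

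A map $\mathbb S\to F$ is a point of $\Omega^\infty\lim_{\mathbb TE}G^0$. Compare $G^0$ with the pullback of $G$ along $\mathbb TE\to\mathrm{Tw}\,E$. The cofibre is the restriction of that pullback to $\mathbb T(E_{\le n-1})$, extended by zero. Since localizations are initial,
$$\lim_{\mathbb TE}G^0\simeq\mathrm{fib}\Big(\lim_{\mathrm{Tw}\,E}G\to\lim_{\mathrm{Tw}\,E_{\le n-1}}G\Big).\qquad∎$$

### Proof of Theorem C(2)

*Reduction to an extension.* Put $E'=E\times_{\iota_*\iota^*E}\iota_*\iota^*Z$. Then $Z\to E'$ is an extension whose fibres are those of $f_n$, and $E'\to E$ is a completion by (Completion). By Corollary 6.1, replacing $E$ by $E'$ does not change $L_f$. So it suffices to treat an extension $f:Z\to E$ in $\mathrm{Seg}_n$ with $(r-1)$-connected fibres.

*A universal property of $L_f$.* The cofibre of $(\mathbb Tf)_!\mathbb S\to\mathbb S$ vanishes below level $n$, because $\mathbb Tf$ is an equivalence there. The functor $\mathbb TE\to\mathrm{Tw}\,E$ is left adjoint to the inclusion of level $n$, so left Kan extension along it is restriction to that level. The same holds for $Z$. Composing left Kan extensions shows that the cofibre is $L_f^0$. Let $\kappa:\mathbb S\to L_f^0$ be the canonical map.

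For any pair $(G,\eta)$, with no restriction on degrees, let $E(G,\eta)$ be the extension given by the reduced functor $\nu(\Phi G^0,\eta)$. By (4.2), a map $Z\to E(G,\eta)$ over $E$ is a nullhomotopy of $(\mathbb Tf)_!\mathbb S\to\mathbb S\to G^0$. Hence
$$\mathrm{Map}_E(Z,E(G,\eta))\simeq\mathrm{Map}\big((L_f,\kappa),(G,\eta)\big).\tag{7.1}$$

*Connectivity.* Suppose $G$ is $(n+r)$-truncated. Then $E(G,\eta)$ has $(r-1)$-truncated fibres, so
$$\mathrm{Map}_E(E,E(G,\eta))\to\mathrm{Map}_E(Z,E(G,\eta))$$
is an equivalence. By (7.1), the map $\mathrm{Map}(0,G)\to\mathrm{Map}(L_f,G)$ is an equivalence on the fibres over every $\eta\in\mathrm{Map}(\mathbb S,G^0)$. Thus $\mathrm{Map}(L_f,G)$ is contractible for all such $G$. So $L_f$ is $(n+r+1)$-connective.

*The isomorphism.* Truncation of spaces preserves products, so the fibrewise truncation $\tau_{\le2r-2}Z$ is an extension. For $(G,\eta)$ in the range of C(1), formula (7.1) becomes
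$$\mathrm{Map}_E(\tau_{\le2r-2}Z,\,E(G,\eta))\simeq\mathrm{Map}\big((\tau_{\le n+2r-1}L_f,\kappa),(G,\eta)\big).$$
By C(1) and Yoneda, $\tau_{\le2r-2}Z\simeq E(\tau_{\le n+2r-1}L_f,\kappa)$. Taking fibres gives
$$\tau_{\le2r-2}Z_x\simeq\Omega^{\infty+n+1}\tau_{\le n+2r-1}L_f(x),$$
as required.

*Optimality.* Let $E=D_n$, and let $Z$ be obtained by replacing its top cell by the space $K=S^r\vee S^r$. The top cell $x$ is terminal in $\mathrm{Tw}\,D_n=P(D_n)$. By Lemma 2.1, $\mathrm{Tw}\,Z$ has the same classifying space as $Z$, namely the $n$-fold suspension of $K$. So $L_f(x)\simeq\Sigma^{n+1}\Sigma^\infty K$.

The group $\pi_{2r-1}K$ is infinite, since it contains the Whitehead product of the two spheres. But $\pi_{n+2r}L_f(x)\cong(\pi_{r-1}\mathbb S)^2$ is finite. So the isomorphism fails for $j=2r-1$. ∎

## References

* [AF] D. Ayala, J. Francis, *Flagged higher categories*, arXiv:1801.08973.
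* [Be] C. Berger, *Iterated wreath product of the simplex category and iterated loop spaces*, Adv. Math. 213 (2007).
* [Bu] S. Burkin, *Twisted arrow categories, operads and Segal conditions*, arXiv:2105.11613.
* [CH] H. Chu, R. Haugseng, *Free algebras through Day convolution*, arXiv:2006.08269.
* [CM] D.-C. Cisinski, G. Maltsiniotis, *La catégorie Θ de Joyal est une catégorie test*, J. Pure Appl. Algebra 215 (2011).
* [GHN] D. Gepner, R. Haugseng, T. Nikolaus, *Lax colimits and free fibrations in ∞-categories*, Doc. Math. 22 (2017).
* [GM] Y. Guiraud, P. Malbos, *Higher-dimensional categories with finite derivation type*, arXiv:0810.1442.
* [H] R. Haugseng, *On the equivalence between Θₙ-spaces and iterated Segal spaces*, arXiv:1604.08480.
* [HA] J. Lurie, *Higher Algebra*, 2017.
* [HNP1] Y. Harpaz, J. Nuiten, M. Prasma, *The abstract cotangent complex and Quillen cohomology of enriched categories*, arXiv:1612.02608.
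* [HNP2] Y. Harpaz, J. Nuiten, M. Prasma, *Quillen cohomology of (∞,2)-categories*, arXiv:1802.08046.
* [HNP3] Y. Harpaz, J. Nuiten, M. Prasma, *On k-invariants for (∞,n)-categories*, arXiv:2011.12723.
* [HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
* [K] R. Kositsyn, *Deformation theory for (∞,n)-categories*, arXiv:2504.16326.
* [Re] C. Rezk, *A cartesian presentation of weak n-categories*, Geom. Topol. 14 (2010).
* [Ri] L. Riva, *Cospan contexts and higher categories*, arXiv:2610.24473.
* [T] M. Tuominen, *Completions and DK-equivalences of Θₙ-spaces*, arXiv:2503.01687.
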